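\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OM}{O\mathcal{M}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\thesection}{\Roman{section}}

\title{A Sharp Curvature Criterion for Geodesic Incompleteness\\ at the b-Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a b-incomplete space-time must contain incomplete geodesics. Let $\delta$ be the b-distance from a frame to the boundary. Suppose that, near a boundary point, the frame components of the Riemann tensor are bounded by $\kappa(\delta)/\delta^2$, where $\kappa$ is nondecreasing and $\int_0^1\kappa(s)\,ds/s<\infty$. Using variations of b-length, we show that timelike, null and spacelike geodesics then end at boundary points arbitrarily close to the given one. No imprisonment or causality condition is needed. For timelike and null geodesics the integral condition is sharp. For imprisoned curves we bound the affine length of the null cluster geodesic of Schmidt and St{\aa}hl, with the best constant. We also give analytic metrics on tori, in every dimension $n\ge3$, which have a b-incomplete timelike curve although all geodesics are complete. No compact surface has this property.
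\end{abstract}

\section{Introduction}\label{sec:intro}

The singularity theorems of general relativity produce incomplete causal geodesics \cite{HE}. Schmidt's definition of a singularity \cite{Schmidt71} is wider: it admits every endless curve of finite b-length, that is, of finite length as measured in a parallelly propagated frame. The two notions differ, as the non-compact examples of Geroch \cite{Geroch} and Beem \cite{Beem} show. One would like to know under what conditions a b-incomplete curve can be replaced by an incomplete geodesic.

Imprisoned curves provide a test case. In Misner's space-time \cite{Misner},
\[ds^2=2\,dt\,d\psi+t\,d\psi^2,\qquad (t,\psi)\in\R\times S^1,\]
there are incomplete curves which accumulate on the circle $t=0$, and this circle is an incomplete null geodesic. Part of this picture holds in general.

\begin{theorem}[Schmidt, St{\aa}hl]\label{thm:old}
If an endless curve of finite b-length is partially imprisoned in a compact set, then it has an endless null geodesic as a cluster curve.
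\end{theorem}

Schmidt \cite{Schmidt73} treated total imprisonment. St{\aa}hl \cite{Stahl96} approached partial imprisonment through the assertion that causal curves of least b-length are geodesics. Perlick showed that this assertion is false, and St{\aa}hl then proved Theorem \ref{thm:old} by a different method; see Section 3 and Theorem 4.2 of \cite{Stahl00}. The theorem gives no incomplete geodesic. In an example in \cite{Stahl96} the cluster geodesic is complete, although other geodesics in that example are not.

There are also results involving curvature. If the Ricci tensor is non-zero on all causal vectors at a cluster point of an incomplete curve, then the curvature is unbounded in a parallel frame along the curve \cite[Prop.~8.5.2]{HE}. Clarke \cite{Clarke73,Clarke75,Clarke93} deformed incomplete curves under curvature bounds in order to construct extensions, and R\'acz \cite{Racz} constructed extensions along geodesics already known to be incomplete. The idea of controlling the frames of a deformed curve by the curvature is taken from Clarke's work, and we make no claim to the case of bounded curvature.

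Our aim is to find out how fast the curvature must diverge if a b-singularity is to be hidden from geodesics. Let $\delta$ denote b-distance to the boundary. We show that a bound
\[|R|\le\frac{\kappa(\delta)}{\delta^2},\qquad\int_0^1\frac{\kappa(s)}{s}\,ds<\infty,\]
near a boundary point forces incomplete geodesics of all three causal types (Theorem \ref{thm:main}). For every sufficiently regular $\kappa$ with divergent integral, the conclusion fails for timelike and null geodesics (Theorem \ref{thm:sharp}). For imprisoned curves we add to Theorem \ref{thm:old} an optimal bound on the affine length of the cluster geodesic (Theorem \ref{thm:cluster}). We then show that imprisonment alone forces no geodesic to be incomplete, even in a compact space-time (Theorem \ref{thm:torus}).

Section \ref{sec:defs} fixes the notation. Section \ref{sec:vari} develops the variational estimates and proves the curvature criterion and its sharpness. Imprisoned curves are treated in section \ref{sec:impr}, and section \ref{sec:conc} discusses the limits of the results.

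\section{Definitions}\label{sec:defs}

A space-time $(\M,g)$ is a smooth, connected, time-oriented Lorentzian manifold of dimension $n\ge2$ and signature $(-+\dots+)$. Let $\OM$ be a connected component of the bundle of orthonormal frames $E=(E_0,\dots,E_{n-1})$ with $E_0$ future directed. Its canonical form is $\theta$ and its connection form is $\omega$. We write $|\cdot|$ for the Euclidean norm on $\R^n$ and $\|\cdot\|$ for the operator norm. A Lorentz matrix $A$ satisfies $\|A^{-1}\|=\|A\|$. All curves are locally Lipschitz.

A curve $E(t)$ in $\OM$ is \emph{horizontal} if $\omega(\dot E)=0$, so that the frame is parallel along the projected curve. We call $\xi=\theta(\dot E)$ its \emph{components}; they are the components of the projected tangent in the frame $E$. The \emph{b-length} is $\int|\xi|\,dt$. Horizontal curves with constant components project to affinely parameterised geodesics.

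The \emph{length} of an arbitrary curve in $\OM$ is $\int(|\theta(\dot E)|+\|\omega(\dot E)\|)\,dt$, and $d$ is the resulting distance. It is uniformly equivalent to the distance of Schmidt's Riemannian metric. The points added to $\OM$ by Cauchy completion form the set $\partial\OM$ of \emph{boundary points}, whose quotient by the Lorentz group is the b-boundary. By a neighbourhood of a boundary point we mean a neighbourhood in this completion.

An \emph{incomplete curve} is a horizontal curve $E:[0,T)\to\OM$ of finite b-length with no endpoint in $\OM$. These are the horizontal lifts of the endless curves of finite b-length in $\M$ \cite[\S8.3]{HE}. The space-time is \emph{b-incomplete} if such a curve exists, and we then put
\[\delta(E):=\inf\{\text{b-lengths of incomplete curves starting at }E\}.\]
Small closed $d$-balls are compact, so $\delta>0$.

Let $R_E(a,b)$ be the matrix, in the frame $E$, of the curvature operator of the two vectors with components $a,b\in\R^n$. Set
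\[|R|(E):=\sup_{|a|=|b|=1}\|R_E(a,b)\|.\]
A \emph{modulus} is a nondecreasing function $\kappa:(0,\infty)\to(0,\infty)$. The curvature is \emph{$\kappa$-bounded} on a set of frames if
\begin{equation}\label{eq:kappa}
|R|\le\kappa(\delta)/\delta^2
\end{equation}
on that set. We call $\kappa$ a \emph{Dini modulus} if $\int_0^1\kappa(s)\,ds/s<\infty$. In that case $\kappa(s)\to0$ as $s\to0$.

\section{Variational Theory}\label{sec:vari}

We shall choose a shortest curve to the boundary, show that it has a limiting direction, and deform it into a geodesic. The first lemma keeps such deformations inside $\OM$. Its proof uses an analogue of the quasihyperbolic metric \cite{GP}, and part (iii) is closely related to Proposition A.1 of \cite{Stahl00}.

\begin{lemma}\label{lem:delta}
Let $(\M,g)$ be b-incomplete.
\begin{enumerate}
\item[(i)] The function $\delta$ is finite and locally Lipschitz. Along any curve $F(\sigma)$ in $\OM$, almost everywhere,
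\begin{equation}\label{eq:ddelta}
\Big|\frac{d}{d\sigma}\delta(F)\Big|\le|\theta(\dot F)|+\delta(F)\,\|\omega(\dot F)\|.
\end{equation}
\item[(ii)] Fix a compact set of frames and constants $L,c>0$. The frames that can be joined to this set by curves of length at most $L$ on which $\delta\ge c$ form a relatively compact subset of $\OM$.
\item[(iii)] $d(E,\partial\OM)\le\delta(E)\le e^{d(E,\partial\OM)}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By concatenation, $\delta$ changes by at most $l$ along a horizontal curve of b-length $l$. Multiplying an incomplete curve by a constant Lorentz matrix gives $\delta(EA)\le\|A\|\delta(E)$. Write a general curve as $F(\sigma)=H(\sigma)A(\sigma)$, with $H$ horizontal and $A(\sigma_0)=1$. Then $A^{-1}\dot A=\omega(\dot F)$ and $\theta(\dot H)=A\theta(\dot F)$. If $\Theta$ and $W$ are the integrals of $|\theta(\dot F)|$ and $\|\omega(\dot F)\|$ between $\sigma_0$ and $\sigma$, it follows that
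\[\delta(F(\sigma))\le e^W\big(\delta(F(\sigma_0))+e^W\Theta\big).\]
The same holds with $\sigma$ and $\sigma_0$ exchanged. This proves (i).

Let $\hat d$ be the distance defined by the line element $|\theta|/\delta+\|\omega\|$. We claim that it is complete. A Cauchy sequence has a subsequence lying on a curve $F$ of finite $\hat d$-length. By (\ref{eq:ddelta}), $\delta$ stays between two positive constants on $F$, so $F$ has finite length. In the decomposition $F=HA$, the matrix $A$ therefore converges, $H$ has finite b-length, and $\delta(H)$ is bounded away from zero. If $H$ had no endpoint, its final segments would show that $\delta(H)\to0$. Hence $H$ and $F$ converge, which proves the claim. Closed balls in a complete, locally compact length space are compact \cite[Thm.~2.5.28]{BBI}, and (ii) follows.

The first inequality in (iii) holds because an incomplete curve converges to a boundary point. By (\ref{eq:ddelta}), $\log(1+\delta)$ is $1$-Lipschitz for $d$. For the second inequality it is thus enough to show that $\delta\to0$ at the boundary. Suppose that frames $E_k$ converge to a boundary point and that $\delta(E_k)\ge c>0$. Then $\delta\ge c/2$ on the short curves joining late terms of the sequence. The sequence is therefore $\hat d$-Cauchy and converges in $\OM$, a contradiction.
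\end{proof}

A \emph{ray} is an incomplete curve $E:[0,T)\to\OM$ with $|\xi|=1$ almost everywhere and $\delta(E(t))=T-t$.

\begin{lemma}\label{lem:ray}
In a b-incomplete space-time every frame is the initial point of a ray.
\end{lemma}

\begin{proof}
Let $T$ be the value of $\delta$ at the given frame. Take incomplete curves $E^{(k)}$ from that frame, parameterised by b-length, with lengths $T_k\to T$. For $t<T$ we have $\delta(E^{(k)})\ge T-t$ on $[0,t]$. By Lemma \ref{lem:delta}(ii) and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $[0,T)$ to a curve $E$. In local coordinates the derivatives converge weakly, so $E$ is horizontal with $|\xi|\le1$. Now
\[\delta(E(t))=\lim\delta(E^{(k)}(t))\le T-t,\qquad T\le\int_0^t|\xi|+\delta(E(t)).\]
Hence $\delta(E(t))=T-t$ and $|\xi|=1$ almost everywhere. Since $\delta$ is positive and continuous on $\OM$, the curve has no endpoint there.
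\end{proof}

We vary a horizontal curve by varying its components. The next lemma compares the result with the same variation in Minkowski space. It is important that the error is linear in the size $a$ of the variation.

\begin{lemma}\label{lem:compare}
Let $0<\alpha<1$, and put $c=(1-\alpha)/2$ and $C=2/c^2$. Suppose that the curvature is $\kappa$-bounded on an open set $\U\subset\OM$. Let $F_0:[0,r]\to\OM$ be horizontal with components $\xi$, and let $\zeta:[0,r]\to\R^n$ be measurable, with $|\xi|,|\zeta|\le1$. Define
\[m(s)=\delta(F_0(s)),\qquad D(s)=\int_0^s(\zeta-\xi),\qquad
\epsilon=\int_0^r\frac{\kappa(2m(s))}{m(s)}\,ds.\]
Assume that $\epsilon\le c^3/7$ and that, for some $a\in[0,\alpha]$ and all $s\in[0,r]$,
\[s\le m(s),\qquad|D(s)|\le a\,m(s),\]
and $\U$ contains the open ball of radius $m(s)+C\epsilon$ about $F_0(s)$.

Then for $0\le\sigma\le1$ the horizontal curve $F_\sigma$ from $F_0(0)$ with components $\xi_\sigma=\xi+\sigma(\zeta-\xi)$ exists on all of $[0,r]$, and
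\begin{align}
c\,m(s)\le\delta(F_\sigma(s))&\le2m(s),\label{eq:stay}\\
|\delta(F_\sigma(s))-m(s)|&\le|D(s)|+3Ca\epsilon\,m(s).\label{eq:change}
\end{align}
Each transverse curve $\sigma\mapsto F_\sigma(s)$ has length less than $m(s)+C\epsilon$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $\sigma_0\in[0,1]$ such that, for all $\sigma\le\sigma_0$, the curve $F_\sigma$ exists on $[0,r]$, lies in $\U$ and satisfies (\ref{eq:stay}). It contains $0$. The differential equation for $F_\sigma$ is measurable in $s$ and smooth in the frame and in $\sigma$, so we may differentiate its solution with respect to $\sigma$. Put $X=\theta(\partial_\sigma F)$ and $\Omega=\omega(\partial_\sigma F)$. Since $\omega(\partial_sF)=0$, the structure equations give
\[\partial_sX=\zeta-\xi+\Omega\,\xi_\sigma,\qquad
\partial_s\Omega=R_F(\xi_\sigma,X),\qquad X(0)=0,\quad\Omega(0)=0.\]

Fix $\sigma\in J$, and let $Y=\sup_s\|\Omega\|$ and $N=\sup_s|X|/m$. The first equation gives $|X-D|\le sY\le mY$, so $N\le a+Y$. By (\ref{eq:kappa}) and (\ref{eq:stay}) we have $|R|\le\kappa(2m)/(cm)^2$ on $F_\sigma$. The second equation then gives $Y\le c^{-2}\epsilon N$. As $c^{-2}\epsilon\le\frac12$, we obtain
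\[\|\Omega\|\le Ca\epsilon,\qquad|X|\le|D|+Ca\epsilon\,m.\]
Inserting these bounds in (\ref{eq:ddelta}) and integrating in $\sigma$ proves (\ref{eq:change}) on $J$. They also bound the length of the transverse curves by $(\alpha+C\epsilon)m+C\epsilon$.

Since $3C\epsilon\le\frac67c$ and $\alpha+c=1-c$, the right side of (\ref{eq:change}) is at most $(1-\frac87c)m$. Thus (\ref{eq:stay}) and the asserted length bound hold with strict inequality, uniformly for $\sigma\in J$. By Lemma \ref{lem:delta}(ii), the curves $F_\sigma$, $\sigma\in J$, lie in one compact subset of $\OM$. Continuous dependence on $\sigma$ now shows that $J$ is closed, and the strict inequalities show that it is open. Hence $J=[0,1]$.
\end{proof}

Minimisers of b-length are in general not geodesics \cite{Stahl00}. The following asymptotic statement will serve instead. The summation over scales in its proof is the usual one from the regularity theory of almost minimising curves.

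\begin{lemma}\label{lem:tangent}
Let $E:[0,T)\to\OM$ be a ray with components $\xi$. Suppose that the curvature is $\kappa$-bounded near its boundary endpoint, for a Dini modulus $\kappa$. Then there is a unit vector $w\in\R^n$ such that
\begin{equation}\label{eq:tangent}
\frac1h\int_{T-h}^T|\xi-w|\,dt\to0\qquad\text{as }h\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_h$ be the mean of $\xi$ over $I_h=[T-h,T-\frac23h]$. Let $v_h\ge0$ be the root mean square of $|\xi-w_h|$ over $I_h$, so that $v_h^2=1-|w_h|^2$. We apply Lemma \ref{lem:compare} with
\[\alpha=\tfrac12,\qquad r=h/3,\qquad F_0(s)=E(T-h+s),\qquad\zeta=w_h.\]
Here $m(s)=h-s\ge2r$ and $|D|\le rv_h$, so we may take $a=v_h/2$. Also $\epsilon\le\kappa(2h)/2$. The curve $F_0$ lies within distance $h$ of the endpoint of the ray, so all the hypotheses hold for small $h$.

The curve $F_1$ has b-length $r|w_h|$, and $D(r)=0$. By (\ref{eq:change}),
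\[3r=\delta(F_1(0))\le r|w_h|+\delta(F_1(r))\le r|w_h|+2r+\tfrac32Cv_h\kappa(2h)\,r.\]
Therefore $v_h^2\le2(1-|w_h|)\le3Cv_h\kappa(2h)$, that is,
\[v_h\le3C\kappa(2h).\]

Put $h_j=(5/6)^jh_0$, with $h_0$ small. The intersection of $I_{h_j}$ and $I_{h_{j+1}}$ has at least half the length of each. Averaging over it gives
\[|w_{h_j}-w_{h_{j+1}}|\le2(v_{h_j}+v_{h_{j+1}}).\]
The Dini condition and monotonicity imply $\sum_j\kappa(2h_j)<\infty$. Hence $w_{h_j}$ converges to a vector $w$, and $|w|=1$ because $v_{h_j}\to0$. The mean of $|\xi-w|$ over $I_{h_j}$ tends to zero. These intervals cover $[T-h_0,T)$, and those meeting $[T-h,T)$ have total length $O(h)$. This proves (\ref{eq:tangent}).
\end{proof}

We can now prove the criterion.

\begin{theorem}\label{thm:main}
Suppose that the curvature is $\kappa$-bounded near a boundary point $\bar p$, for a Dini modulus $\kappa$. Then every neighbourhood of $\bar p$ contains a boundary point $\bar q$ at which incomplete timelike, null and spacelike geodesics end.

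More precisely, there is a unit vector $w\in\R^n$ such that, for every $\zeta$ with Euclidean product $\zeta\cdot w>0$, some horizontal curve with constant components $\zeta$ ends at $\bar q$.
\end{theorem}

\begin{proof}
Take a ray $E:[0,T)\to\OM$ from a frame close to $\bar p$. By Lemma \ref{lem:delta}(iii) it is short, so its endpoint $\bar q$ is as close to $\bar p$ as we wish. In particular we may assume that the curvature is $\kappa$-bounded near $\bar q$. Let $w$ be given by Lemma \ref{lem:tangent}.

Given $\zeta$ with $\zeta\cdot w>0$, rescale it so that $\zeta\cdot w=|\zeta|^2$. Then $|\zeta|\le1$ and $|\zeta-w|^2=1-|\zeta|^2<1$. Fix $\alpha$ with $|\zeta-w|<\alpha<1$. For $0<h<r<T/2$, consider the reversed segment
\[F_0(s)=E(T-h-s),\qquad0\le s\le r.\]
We deform its components to the constant $-\zeta$. In the notation of Lemma \ref{lem:compare}, $m(s)=h+s$ and
\[|D(s)|\le|\zeta-w|\,s+\int_{T-m(s)}^T|\xi-w|\,dt,\qquad
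\epsilon\le\int_0^{2r}\frac{\kappa(2s)}{s}\,ds.\]
Moreover $d(F_0(s),\bar q)\le m(s)\le2r$. By (\ref{eq:tangent}) and the Dini condition, we can fix $r$ so small that the lemma applies, with $a=\alpha$, for every $h\in(0,r)$. It gives horizontal curves $G_h:=F_1$ on $[0,r]$, with constant components $-\zeta$ and $G_h(0)=E(T-h)$.

Let $0<s_0<r$. For $s\in[s_0,r]$, the transverse curve joins $G_h(s)$ to the compact set $E([T-2r,T-s_0])$. Its length is bounded independently of $h$, and $\delta\ge cs_0$ on it. By Lemma \ref{lem:delta}(ii), the sets $G_h([s_0,r])$ lie in one compact subset of $\OM$. Along a sequence $h\to0$, the curves $G_h$ therefore converge locally uniformly on $(0,r]$ to a horizontal curve $G$ with components $-\zeta$.

From $d(G_h(s),\bar q)\le s+h$ we get $d(G(s),\bar q)\le s$. The reversal of $G$ thus has components $\zeta$ and ends at $\bar q$. Its projection is a geodesic which cannot be extended, since the parallel frame would extend with it.

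Finally, the vectors of each causal type span $\R^n$ and form a set invariant under $\zeta\mapsto-\zeta$. Each type therefore occurs in the half-space $\zeta\cdot w>0$.
\end{proof}

\begin{corollary}\label{cor:rate}
Suppose that all geodesics of some one causal type are complete. Then, for every $\eta>0$, the function $|R|\,\delta^2\,|\log\delta|^{1+\eta}$ is unbounded in every neighbourhood of every boundary point.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{thm:main} applies with $\kappa(s)$ a multiple of $|\log s|^{-1-\eta}$ for small $s$.
\end{proof}

For causal geodesics the Dini condition cannot be weakened.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$, and let $\kappa$ be a modulus such that $\kappa(s)/s^2$ is nonincreasing and $\int_0^1\kappa(s)\,ds/s=\infty$. There is an $n$-dimensional space-time which is timelike and null geodesically complete, and which has a boundary point near which the curvature is $\kappa$-bounded.
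\end{theorem}

\begin{proof}
Choose a smooth $\chi\ge0$, supported in $(1,2)$ and with integral $1$. For $x>0$ put
\[\phi(x)=\int\chi(\tau)\frac{\kappa(\tau x)}{(\tau x)^2}\,d\tau,\qquad
U(x)=\int_x^1(y-x)\phi(y)\,dy.\]
These functions are smooth, and $\kappa(x)/(4x^2)\le\phi(x)\le\kappa(x)/x^2$. We have $U''=\phi$ and $U\ge0$. By monotone convergence, $U(x)\to\int_0^1y\phi(y)\,dy=\infty$ as $x\to0$. Consider the pp-wave
\[g=-2\,du\,dv-2U(x)\,du^2+dx^2+|dy|^2,\qquad u,v\in\R,\quad x>0,\quad y\in\R^{n-3},\]
with $\partial_v$ future directed. Its non-zero Christoffel symbols are $\Gamma^x_{uu}=\Gamma^v_{ux}=\Gamma^v_{xu}=U'$.

Along a geodesic, $\dot u$, $\dot y$ and $\frac12\dot x^2+\dot u^2U(x)$ are constant. If $\dot u\ne0$, then $\dot x$ is bounded and $x$ is bounded away from zero. On bounded parameter intervals $x$ thus stays in a compact subset of $(0,\infty)$, and $\ddot v=-2U'\dot u\dot x$ is bounded. Such a geodesic is complete. A causal geodesic with $\dot u=0$ is a coordinate line of $v$, and is also complete.

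For a frame $E$ put $k=du(E_0)>0$. The vector $-\partial_x-(dx(E_0)/k)\partial_v$ is a unit vector orthogonal to $E_0$. The geodesic it generates is a straight line in the coordinates, and it reaches $x=0$ after b-length $x$. So the space-time is b-incomplete, and $\delta\le x$.

Up to the sign convention, the curvature tensor is $U''\,(du\wedge dx)\otimes(du\wedge dx)$. In the frame $E$, the null covector $du$ has Euclidean norm $\sqrt2\,k$. The covector $dx$ differs by a multiple of $du$ from a spatial unit covector orthogonal to $du$. Hence $du\wedge dx$ has operator norm $\sqrt2\,k$, and
\[|R|=2k^2\phi(x)\le2k^2\,\frac{\kappa(x)}{x^2}\le2k^2\,\frac{\kappa(\delta)}{\delta^2}.\]
Since $du$ is parallel, $\log k$ is constant on horizontal curves and $1$-Lipschitz for $d$. Let $\bar p$ be the endpoint of an incomplete curve with $k=\frac12$. Then $2k^2\le1$ near $\bar p$, as required.
\end{proof}

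Taking $\kappa(s)=1/|\log s|$ for $s\le e^{-1}$, and $\kappa(s)=1$ otherwise, shows that Corollary \ref{cor:rate} is false for $\eta=0$ in both the timelike and the null case.

\section{Imprisoned Curves}\label{sec:impr}

Let $E:[0,T)\to\OM$ be an incomplete curve parameterised by b-length, with projection $\lambda$. A \emph{cluster point} of $\lambda$ is a limit of points $\lambda(t_k)$ with $t_k\to T$. Partial imprisonment means that a cluster point exists. Fix a smooth, future directed, unit timelike vector field $Z$, and let
\[\rho(t):=-g(E_0(t),Z)\]
be the Lorentz factor of the parallel frame relative to $Z$. The null geodesic in the next theorem is obtained, as in \cite{Schmidt73,Stahl00}, from the limiting direction of the boosts. What we add is the bound on its length.

\begin{theorem}\label{thm:cluster}
Suppose that $t_k\to T$ and $\lambda(t_k)\to p$. Then $\rho(t_k)\to\infty$. There is an affinely parameterised null geodesic $\gamma:[0,S)\to\M$, not extendible beyond $S\le\infty$, with $\gamma(0)=p$ and $|g(\dot\gamma(0),Z)|=1$, which consists of cluster points of $\lambda$ and satisfies
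\begin{equation}\label{eq:affine}
S\le\sqrt2\,\liminf_{k\to\infty}\rho(t_k)(T-t_k).
\end{equation}
In particular, $\gamma$ is incomplete if the right side is finite. If $\lambda$ is future directed and causal, then $\gamma$ is future directed.
\end{theorem}

\begin{proof}
Write $\rho_k=\rho(t_k)$ and $y_k(t)=E_0(t)/\rho_k$. Pass to a subsequence which realises the lower limit in (\ref{eq:affine}) and along which $y_k(t_k)\to K\in T_p\M$. The vector $K$ is causal and $g(K,Z)=-1$.

Split the tangent of $\lambda$ as $V=\beta E_0+W$, where $g(W,Z)=0$. To estimate the two parts, write $E_0=\cosh\chi\,Z+\sinh\chi\,e$ with $e$ a unit vector orthogonal to $Z$. Then
\[V=V^0E_0+V^1(\sinh\chi\,Z+\cosh\chi\,e)+V^\perp,\qquad
(V^0)^2+(V^1)^2+g(V^\perp,V^\perp)=1,\]
where $V^\perp$ is orthogonal to $Z$ and $e$. It follows that
\[\beta=V^0+V^1\tanh\chi,\qquad W=\frac{V^1}{\cosh\chi}\,e+V^\perp.\]
Thus $|\beta|\le\sqrt2$, and $W$ lies in the unit ball of $Z^\perp$. Put
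\[\sigma_k(t)=\rho_k\int_{t_k}^t\beta,\qquad\text{so that}\qquad
|\sigma_k|\le\sqrt2\,\rho_k(T-t_k)\quad\text{on }[t_k,T).\]

Let $\Phi_s$ be the geodesic flow on $T\M$, let $\Gamma$ be its generator, and let $\mathrm{hor}$ denote horizontal lift to $T\M$. Since $y_k$ is parallel along $\lambda$,
\[\dot y_k=\dot\sigma_k\,\Gamma(y_k)+\mathrm{hor}_{y_k}W.\]
Let $(S_-,S_+)$ be the interval of existence of $\Phi_sK$. Fix $[a,b]\subset(S_-,S_+)$ with $a<0<b$, and a compact neighbourhood $\mathcal N$ of $K$ on which $\Phi_s$ is defined for all $s\in[a,b]$. As long as $\sigma_k\in[a,b]$ and the curve $z_k:=\Phi_{-\sigma_k}y_k$ stays in $\mathcal N$, we have
\[\dot z_k=d\Phi_{-\sigma_k}(\mathrm{hor}_{y_k}W).\]
This is bounded independently of $k$. Since $T-t_k\to0$, for large $k$ the curve $z_k$ stays in $\mathcal N$ until $\sigma_k$ first reaches $a$ or $b$. Up to that time $z_k\to K$ uniformly, so the distance from $y_k(t)$ to $\Phi_{\sigma_k(t)}K$ tends uniformly to zero.

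For large $k$, the function $\sigma_k$ must reach $a$ or $b$. Otherwise $y_k$, and hence $E_0$, would stay in a compact subset of $T\M$ on $[t_k,T)$. The frame $E$ would then stay in a compact subset of $\OM$ and, having finite length, would have an endpoint. It follows that $\sqrt2\rho_k(T-t_k)\ge\min(|a|,b)$. Hence $\rho_k\to\infty$, and $g(K,K)=-\lim\rho_k^{-2}=0$. This reasoning applies within any subsequence, so $\rho(t_k)\to\infty$ for the original sequence too.

Now exhaust $(S_-,S_+)$ by intervals $[a_i,b_i]$. For each $i$ choose $k_i\ge i$ so large that the above conclusions hold, with distance less than $1/i$. One of the two ends is reached first for infinitely many $i$. If it is the right end, then $\sigma_{k_i}$ takes every value in $[0,b_i]$ during the time in which the approximation holds. The geodesic $\gamma(s)=\exp_p(sK)$, $0\le s<S_+$, therefore consists of cluster points. Also $b_i\le\sqrt2\rho_{k_i}(T-t_{k_i})$, which gives (\ref{eq:affine}). If it is the left end, use $-K$. For future directed causal $\lambda$ we have $\beta>0$, so only the right end occurs.
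\end{proof}

\noindent\emph{Example.} The constant in (\ref{eq:affine}) is optimal. Let $\lambda$ be the closed null geodesic of Misner's space-time, traversed in its incomplete direction, and let $t_k$ be the times of its returns to a point $p$. Then $V(t_k)=c_kK$, with $|g(K,Z)|=1$ and $c_k\to\infty$. Up to an overall sign, $E_0=(V+L)/\sqrt2$, where $L$ is the parallel null vector with $g(V,L)=-1$. Hence $\rho(t_k)/c_k\to1/\sqrt2$. The geodesic with initial tangent $K$ has affine length $S=c_k(T-t_k)$, and in the opposite direction it is complete. So equality holds in (\ref{eq:affine}).

\medskip
Theorem \ref{thm:cluster} also supplies a rate, along the curve itself, for the divergence in \cite[Prop.~8.5.2]{HE}.

\begin{corollary}
In the situation of Theorem \ref{thm:cluster}, suppose that the null geodesics through $p$ are complete and that $\mathrm{Ric}(K,K)\ne0$ for all non-zero null $K\in T_p\M$. Then $(T-t_k)^2\,|R|(E(t_k))\to\infty$.
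\end{corollary}

\begin{proof}
By (\ref{eq:affine}), $\rho(t_k)(T-t_k)\to\infty$. All accumulation points of $E_0(t_k)/\rho(t_k)$ are non-zero null vectors at $p$. So $|\mathrm{Ric}(E_0,E_0)|/\rho^2$ is bounded away from zero at $t_k$ for large $k$. It remains to use $|\mathrm{Ric}(E_0,E_0)|\le(n-1)|R|$.
\end{proof}

Without further hypotheses, an imprisoned incomplete curve does not imply that any geodesic is incomplete. An endless timelike curve of finite proper time and bounded acceleration is known to be b-incomplete \cite{DSW}. The following space-times have no such curves either.

\begin{theorem}\label{thm:torus}
For $n\ge3$ there are real analytic Lorentzian metrics on the torus $\mathbb T^n$, arbitrarily $C^\infty$-close to a flat metric, with the following properties.
\begin{enumerate}
\item[(i)] All geodesics are complete.
\item[(ii)] Every $C^2$ timelike curve of finite proper time and finite integrated acceleration has endpoints.
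\item[(iii)] There is an endless timelike curve of finite b-length.
\end{enumerate}
\end{theorem}

\begin{proof}
On $(\R/2\pi\mathbb Z)^3$, for $0<\varepsilon\le\frac12$, let
\[g=-2\,du\,dv+f(u)^2\big(dz+a(v)\,du\big)^2,\qquad f=1+\varepsilon\sin u,\quad a=-\varepsilon\sin v.\]
We use the frame $e_+=\partial_u-a\partial_z$, $e_-=\partial_v$, $e_1=f^{-1}\partial_z$, and take $e_++e_-$ to be future directed. The non-zero products are $g(e_+,e_-)=-1$ and $g(e_1,e_1)=1$. With $B=fa'$ and $\mu=f'/f$, the brackets are
\[[e_+,e_-]=Be_1,\qquad[e_+,e_1]=-\mu e_1,\qquad[e_-,e_1]=0.\]
By the Koszul formula, a vector $Pe_++Ne_-+Qe_1$ is parallel along a curve with tangent $V=V^+e_++V^-e_-+V^1e_1$ if and only if
\begin{equation}\label{eq:transport}
\begin{aligned}
\dot P&=-\tfrac12B\,(V^+Q+V^1P),\\
\dot N&=\tfrac12B\,(V^-Q+V^1N)-\mu V^1Q,\\
\dot Q&=\tfrac12B\,(V^-P-V^+N)-\mu V^1P.
\end{aligned}
\end{equation}
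Put $q=fQ$, and note that $\dot u=V^+$ and $\dot v=V^-$.

\smallskip\noindent\emph{Step 1.} For a curve with tangent $V=Pe_++Ne_-+Qe_1$ and acceleration $A=\nabla_VV$, the same formulas give
\begin{equation}\label{eq:accel}
\dot q=fA^1,\qquad\dot P=-BQP+A^+,\qquad\dot N=BQN-\mu Q^2+A^-.
\end{equation}
On a geodesic $q$ is constant, and $P$ and $N$ satisfy linear equations with bounded coefficients. So $V$ is bounded on bounded intervals, and (i) follows by compactness.

If $V$ is a unit timelike vector and $|A|=g(A,A)^{1/2}$, the Cauchy--Schwarz inequality in $V^\perp$ gives $|g(A,Y)|\le|A|\,(g(Y,Y)+g(V,Y)^2)^{1/2}$ for all $Y$. Hence
\[|A^1|\le|A|\sqrt{1+Q^2},\qquad|A^+|\le|A|\,|P|,\qquad|A^-|\le|A|\,|N|.\]
If $|A|$ is integrable over a finite interval, Gr\"onwall's inequality applied to (\ref{eq:accel}) bounds first $q$ and then $P$ and $N$. The curve thus has finite length in a Riemannian metric on the torus, which proves (ii).

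\smallskip\noindent\emph{Step 2.} We construct a curve $\lambda$ together with a parallel unit timelike vector $E_0=Pe_++Ne_-+Qe_1$, where $P>0$ and $N=(1+Q^2)/(2P)$. The vector $e_*=e_1+(Q/P)e_-$ is a unit vector orthogonal to $E_0$. We prescribe the tangent by
\[V=E_0+\psi e_*,\qquad\psi=-\tfrac12\cos u.\]
Together with (\ref{eq:transport}), this is a system of ordinary differential equations for $(\lambda,E_0)$. Any solution is timelike, since $g(V,V)=-1+\psi^2$, and its b-speed is $\sqrt{1+\psi^2}$. As $\dot u=P>0$, we may use the real-valued lift of $u$ as parameter. Substitution in (\ref{eq:transport}) gives
\begin{equation}\label{eq:system}
\begin{aligned}
\frac{dq}{du}&=\frac\varepsilon2\cos^2u+\frac{B\psi}{2P}\,q,&\qquad
\frac{dP}{du}&=\varepsilon\cos v\,\Big(q+\frac{f\psi}2\Big),\\
\frac{dv}{du}&=\frac{1+Q^2+2\psi Q}{2P^2},&
\frac{dt}{du}&=\frac1P.
\end{aligned}
\end{equation}
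The coordinate $z$ is then found by integration.

\smallskip\noindent\emph{Step 3.} Start at $u=v=t=0$ with $q=2$ and $P=P_0\ge1$. Consider the solution as long as $t\le1$ and $|v|\le1$. The positive constants $c_i$ below depend only on $\varepsilon$.

Since $|B\psi/2|\le\frac3{16}$ and $\int du/P=t\le1$, the integrating factor of the first equation, taken over any subinterval, lies in $[\frac12,2]$. Hence $q$ lies between one half and twice $2+\frac\varepsilon2\int_0^u\cos^2$. In particular,
\[q\ge1,\qquad c_1(1+u)\le q\le c_2(1+u).\]
As $\cos v\ge\frac12$ and $|f\psi/2|\le\frac38$, the second equation gives $\varepsilon q/4\le dP/du\le2\varepsilon q$. Thus
\[P_0+c_3u^2\le P\le P_0+c_4(u+u^2).\]
The last two equations now give
\[t\le\int_0^\infty\frac{du}{P_0+c_3u^2},\qquad
|v|\le c_5\int_0^\infty\frac{(1+u)^2\,du}{(P_0+c_3u^2)^2}.\]
Both integrals tend to zero as $P_0\to\infty$. Fix $P_0$ so that both right sides are less than $\frac12$. Then the restrictions on $t$ and $v$ are never reached, and the solution exists for all $u\ge0$. The parameter $t$ stays bounded, so the b-length is finite. Since $u\to\infty$, the curve has no endpoint on the torus. This proves (iii).

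For $n>3$, take the product with a flat Riemannian torus. The curve in (iii) lies in one fibre. Each additional velocity component $Y$ satisfies $\dot Y=0$ on geodesics and $|\dot Y|\le|A|\sqrt{1+Y^2}$ on unit timelike curves, so Step 1 is unaffected. The metrics tend to a flat one as $\varepsilon\to0$.
\end{proof}

On this curve $\rho$ is of order $u^2$ and the remaining b-length is of order $1/u$. Their product diverges, as Theorem \ref{thm:cluster} requires. The restriction $n\ge3$ is necessary.

\begin{corollary}
A b-incomplete two-dimensional space-time with bounded Gauss curvature, in particular a compact one, has incomplete timelike, null and spacelike geodesics.
\end{corollary}

\begin{proof}
In two dimensions $|R|$ is the absolute value of the Gauss curvature, in every frame. Apply Theorem \ref{thm:main} with $\kappa(s)$ a multiple of $s^2$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

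A b-singularity which is missed by all timelike geodesics, or by all null geodesics, is a curvature singularity. Theorems \ref{thm:main} and \ref{thm:sharp} identify the least rate of divergence it can have. Theorem \ref{thm:torus} shows that such singularities occur even in compact analytic space-times, where every scalar curvature invariant is bounded.

Two features of Theorem \ref{thm:main} should be kept in mind. First, the curvature bound is imposed on a neighbourhood in the frame bundle, and not merely along one curve. Second, the geodesics end at boundary points close to the given one, and this cannot be improved. For instance, take a thin open tube in Minkowski space around a logarithmic spiral, narrowing towards its centre. The centre gives a boundary point at which no geodesic ends.

The space-times of Theorem \ref{thm:sharp} have incomplete spacelike geodesics. We do not know whether the Dini condition is also sharp for spacelike geodesics, or whether $|R|=o(\delta^{-2})$ near a boundary point is compatible with completeness of all geodesics.

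\begin{thebibliography}{99}

\bibitem{HE} S.~W. Hawking and G.~F.~R. Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).

\bibitem{Schmidt71} B.~G. Schmidt, A new definition of singular points in general relativity, Gen. Rel. Grav. \textbf{1}, 269 (1971).

\bibitem{Geroch} R. Geroch, What is a singularity in general relativity?, Ann. Phys. \textbf{48}, 526 (1968).

\bibitem{Beem} J.~K. Beem, Some examples of incomplete space-times, Gen. Rel. Grav. \textbf{7}, 501 (1976).

\bibitem{Misner} C.~W. Misner, Taub-NUT space as a counterexample to almost anything, in \emph{Relativity Theory and Astrophysics I}, ed. J. Ehlers (American Mathematical Society, 1967).

\bibitem{Schmidt73} B.~G. Schmidt, The local b-completeness of space-times, Commun. Math. Phys. \textbf{29}, 49 (1973).

\bibitem{Stahl96} F. St{\aa}hl, A local variational theory for the Schmidt metric, arXiv:gr-qc/9612005.

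\bibitem{Stahl00} F. St{\aa}hl, On imprisoned curves and b-length in general relativity, arXiv:gr-qc/0006050.

\bibitem{Clarke73} C.~J.~S. Clarke, Local extensions in singular space-times, Commun. Math. Phys. \textbf{32}, 205 (1973).

\bibitem{Clarke75} C.~J.~S. Clarke, Singularities in globally hyperbolic space-time, Commun. Math. Phys. \textbf{41}, 65 (1975).

\bibitem{Clarke93} C.~J.~S. Clarke, \emph{The Analysis of Space-Time Singularities} (Cambridge University Press, 1993).

\bibitem{Racz} I. R\'acz, Space-time extensions II, arXiv:0803.0648.

\bibitem{GP} F.~W. Gehring and B.~P. Palka, Quasiconformally homogeneous domains, J. Analyse Math. \textbf{30}, 172 (1976).

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, \emph{A Course in Metric Geometry} (American Mathematical Society, 2001).

\bibitem{DSW} C.~T.~J. Dodson, L.~J. Sulley and P.~M. Williams, An acceleration condition for b-incomplete timelike curves, Math. Proc. Cambridge Philos. Soc. \textbf{90} (1981).

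\end{thebibliography}

\end{document}
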